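\documentclass[11pt]{article}
\usepackage[letterpaper,margin=0.95in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[framemethod=tikz]{mdframed}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{fact}[lemma]{Fact}

\newcommand{\congest}{$\mathsf{CONGEST}$}
\newcommand{\local}{$\mathsf{LOCAL}$}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\key}{\mathrm{key}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\TokenSpanner}{\mathsf{TokenSpanner}}
\renewcommand{\paragraph}[1]{\par\vspace{0.15cm}\noindent{\bf #1}}

\title{Deterministic Distributed Construction of Optimal-Size Spanners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
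Every $n$-vertex graph has a $(2k-1)$-spanner with $O(n^{1+1/k})$ edges. We study how to
find such a spanner deterministically in the \congest\ model, where messages have
$O(\log n)$ bits.

Grossman and Parter (2017) obtained $O(kn^{1+1/k})$ edges in $O(2^k n^{1/2-1/k})$ rounds,
for even $k$. Later work reduced the round complexity to polylogarithmic and the size to
$O(nk+n^{1+1/k}\log k)$. Fast algorithms for the bound $O(n^{1+1/k})$ needed
randomization or large messages.

We close this gap. For every unweighted graph and every $k$, our deterministic algorithm
computes a $(2k-1)$-spanner with $O(n^{1+1/k})$ edges in $\tO(\log^3 n)$ rounds, with
constants independent of $k$. For $k=\omega(1)$ the size is $(1+o(1))n^{1+1/k}$. As
consequences we obtain, deterministically and in polylogarithmic \congest\ time,
ultra-sparse spanners with asymptotically optimal stretch, and a network decomposition
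with $O(\log n)$ colors and $O(\log n)$ strong diameter.
\end{abstract}

\tableofcontents

\section{Introduction \& Related Work}

A spanner is a sparse subgraph that roughly preserves distances. Spanners underlie
synchronizers, routing schemes and many distributed shortest-path algorithms. Every
$n$-vertex graph has a $(2k-1)$-spanner with $O(n^{1+1/k})$ edges, where the constant does
not depend on $k$ \cite{ADD93}. Under Erd\H{o}s's girth conjecture, this bound is tight.

This paper asks whether the bound can be reached by a distributed algorithm that is fast,
is deterministic, and sends only $O(\log n)$ bits per edge per round (the \congest\
model). All the bounds below are for unweighted graphs.

\paragraph{State of the art for deterministic constructions with small messages:}
Derbel, Mosbah and Zemmari \cite{DMZ10} reached $O(n^{1+1/k})$ edges, but in
$O(n^{1-1/k})$ rounds. Grossman and Parter \cite{GP17} brought the time down to
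$O(2^kn^{1/2-1/k})$ for even $k$ and $O(2^kn^{1/2-1/(2k)})$ for odd $k$, with
$O(kn^{1+1/k})$ edges. Ghaffari and Kuhn \cite{GK18} derandomized the algorithm of Baswana
and Sen \cite{BS07}. With the network decomposition of Rozho\v{n} and Ghaffari \cite{RG20},
this gives $O(kn^{1+1/k}\log n)$ edges in polylogarithmic time.

The best size we know of in polylogarithmic time is
\[
O(nk+n^{1+1/k}\log k),
\]
due to Bezdrighin et al.\ \cite{BEG22}. Ghaffari, Grunau, Haeupler, Ilchi and Rozho\v{n}
\cite{GGHIR23} obtained the same bound with near-linear local computation. For spanners
with $O(n)$ or $n+o(n)$ edges, these two papers derandomize an algorithm of Pettie
\cite{Pet10} and get stretch $\log n\cdot 2^{O(\log^* n)}$.

\paragraph{The state of the art in other distributed settings:}
With unbounded messages (the \local\ model), $k$ deterministic rounds suffice for
$O(kn^{1+1/k})$ edges \cite{DGPV08}. With randomization, Elkin and Neiman \cite{EN19} get
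$O(n^{1+1/k})$ edges in $O(k)$ \congest\ rounds, with constant probability. They build on
the random shifts of Miller, Peng and Xu \cite{MPX13} and Miller et al.\ \cite{MPVX15};
see also \cite{FGV21}. In the congested clique, Cho et al.\ \cite{CDMV26} recently
obtained $O(n^{1+1/k})$ edges deterministically in constant time, with stretch $O(k)$ in
place of $2k-1$.

\paragraph{A note on the remaining gap:}
The bound of \cite{BEG22} already equals the best known bound for the \emph{randomized}
Baswana--Sen algorithm. It is therefore natural to derandomize random shifts instead. The
known derandomizations of random shifts, however, are lossy. The one in \cite{GGHIR23}
allows $O(\log\log n)$ competing centers where the random process has one, and it serves
only a constant fraction of the vertices. It leads to a network decomposition of diameter
$O(\log n\log\log\log n)$. Diameter $O(\log n)$ is known in the \local\ model
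\cite{RG20,GG24}, where a vertex can collect its entire cluster.

\subsection{Our Contribution}

Our main theorem removes the dependence on $k$ from the size.

\begin{mdframed}[backgroundcolor=gray!20]
\begin{theorem}\label{thm:main}
There is a deterministic \congest\ algorithm that, given an unweighted $n$-vertex graph
and an integer $k\ge1$, computes a $(2k-1)$-spanner with $O(n^{1+1/k})$ edges in
$\tO(\log^3 n)$ rounds. The constants do not depend on $k$.

More precisely, for every power of two $\eps\in[1/n,1/16]$, it computes a
$(2k-1)$-spanner with at most $e^{11\eps}\,\eps^{-2/k}\,n^{1+1/k}$ edges in
$\tO(\eps^{-4}\log^3 n)$ rounds.
\end{theorem}
\end{mdframed}

The first statement is the case $\eps=1/16$. For constant $\eps$, local computation takes
polynomial time. Smaller values of $\eps$ give sharper sizes.

\begin{mdframed}[backgroundcolor=gray!20]
\begin{corollary}[Sharp and Ultra-Sparse Bounds]\label{cor:sparse}
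In an unweighted graph, the following can be computed deterministically in \congest.

(a) For $k=\omega(1)$, a $(2k-1)$-spanner with $(1+o(1))n^{1+1/k}$ edges, in
$\tO(\log^3n)$ rounds.

(b) For $1\le\lambda\le n/64$, an $O(\lambda\log n)$-spanner with at most $n+n/\lambda$
edges, in $\tO(\lambda^4\log^3n)$ rounds.
\end{corollary}
\end{mdframed}

Part (b) removes the factor $2^{O(\log^*n)}$ from the stretch of \cite{BEG22,GGHIR23}, and
stretch $\Omega(\lambda\log n)$ is necessary (see \cite{BEG22}). The same algorithm also
removes the factor $\log\log\log n$ from the \congest\ decomposition of \cite{GGHIR23}, at
the price of one more logarithm in the running time.

\begin{mdframed}[backgroundcolor=gray!20]
\begin{theorem}[Network Decomposition]\label{thm:nd}
There is a deterministic $\tO(\log^4n)$-round \congest\ algorithm that colors the vertices
with $O(\log n)$ colors, so that every connected component of every color class induces a
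subgraph of diameter $O(\log n)$.
\end{theorem}
\end{mdframed}

Our gain over \cite{BEG22,GGHIR23} is in the size, and it is asymptotic for every
$k=\omega(1)$. Those papers state their spanner round complexity only as polylogarithmic,
and we claim no speedup over them. They also treat weighted graphs, which we do not, and
the running time of \cite{BEG22} for ultra-sparse spanners is linear in $\lambda$. Whether
$O(k)$ deterministic \congest\ rounds suffice remains open.

\subsection{Our Approach and Key Ideas in a Nutshell}

This subsection is informal. Write $\sigma\approx n^{1/k}$.

\paragraph{A brief description of the randomized construction by Elkin--Neiman.}
Each vertex $u$ draws a shift $r_u$ with $\Pr[r_u\ge y]=\sigma^{-y}$. The key of $u$ at a
vertex $v$ is $r_u-\dist(u,v)$. Vertex $v$ joins the cluster of the center with the
largest key. It pays one edge for each center whose key is within $1$ of the largest. As
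the exponential distribution is memoryless, there are about $\sigma$ such centers in
expectation.

\paragraph{Why direct derandomization loses.}
To compute its expected cost given some of the shifts, $v$ would need its distance to
every center within $k$ hops. That is too much to learn with small messages. One can
instead raise the shifts gradually and let $v$ watch only the leading centers, as in
\cite{GGHIR23}. But then $v$ can be unlucky at each of the many steps, and the union bound
over the steps costs a non-constant factor.

\subsubsection{Key Idea (I): First Shift Many Tokens, Then Thin Them}

We give each vertex a little more than $Q$ tokens, for a polylogarithmic $Q$, and give each
token its own shift. Afterwards we keep a $1/Q$ fraction of the tokens. This splits the
random process into two parts that can be derandomized in different ways.

In the first part we ask only that the shifts have \emph{no cliffs}: when a vertex lowers
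a key threshold by one hop, the number of tokens it sees above the threshold grows by a
factor of at most about $\sigma$. We allow an additive error of $O(\eps Q)$. With this
slack the property holds with high probability, so the union bound is free. Thinning then
turns the error into $O(\eps)$.

In the second part the keys no longer change. Each vertex knows in advance all the tokens
that may matter to it, and its cost is bounded by an explicit multilinear polynomial. The
absence of cliffs makes the expectation of this polynomial $(1+O(\eps))\sigma$.

\subsubsection{Key Idea (II): Counting Only the Tokens That Were Seen}

While the shifts grow, each vertex reports only a short list of its leading tokens. These
lists resemble the neighborhood sketches of Cohen \cite{Coh97}. A token can first be seen
above a threshold only while its shift is still growing, so the coins that decide its
future are not yet fixed. A vertex files the tokens it sees into batches of a fixed size,
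and insists that about a $1/\sigma$ fraction of each batch advance by one more hop. An
empty place in a batch is valued exactly like a newly seen token. Hence it does not matter
which tokens show up, or when.

The rest of the machinery is standard. We use pessimistic estimators \cite{Rag88}, and fix
short seeds by conditional expectations over a BFS tree \cite{CPS20,GK18}. We round
fractional values by repeated doubling, as for instance in \cite{FGGKR23}. Like
\cite{GP17}, we first treat graphs of small diameter.

\paragraph{Roadmap.}
Section~\ref{sec:tokens} turns any shifts and any selection of tokens into a spanner.
Sections~\ref{sec:coins} and~\ref{sec:cliffs} give the two key tools.
Sections~\ref{sec:alg} and~\ref{sec:analysis} present and analyze the algorithm for graphs
of small diameter. Appendix~\ref{app:general} extends it to all graphs, and
Appendix~\ref{app:nd} proves Theorem~\ref{thm:nd}.

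\section{Preliminaries, Notation and Model}

\paragraph{Notations and Definitions.}
Graphs are undirected and unweighted. We write $\Gamma^+(v)$ for the set consisting of $v$
and its neighbors. Logarithms are binary, except for $\ln$, and $\tO(f)$ stands for
$O(f\log^{O(1)}f)$. To show that $H$ is a $(2k-1)$-spanner of $G$, it suffices to check
that the endpoints of each edge of $G$ are at distance at most $2k-1$ in $H$. The
\emph{strong diameter} of a vertex set is the diameter of the subgraph that it induces.

\paragraph{The Communication Model.}
Rounds are synchronous, and each edge carries $O(\log n)$ bits in each direction per round.
Vertices have distinct IDs from a known range of size $n^{O(1)}$, and they know $n$, $k$
and $\eps$. If they know only an upper bound $\bar n=O(n)$, the factor $n^{1/k}$ in our
size bounds becomes $\bar n^{1/k}$. We assume $n\ge32$, since graphs of constant size are
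handled by brute force.

\paragraph{Known Tools.}
We use three published results.

\begin{fact}[Source detection \cite{LP13}]\label{fact:detect}
Suppose that some vertices are sources with distinct $O(\log n)$-bit names. Each vertex
orders the sources within distance $h$ of it lexicographically by (distance, name). In
$O(h+L)$ deterministic \congest\ rounds, each vertex can learn the first $L$ of these
pairs, or all of them if there are fewer.
\end{fact}

\begin{fact}[Small-bias spaces \cite{NN93,AGHP92}]\label{fact:bias}
For all $m$ and $\eta\in(0,1/2)$, there is an efficiently computable map from seeds of
$O(\log(m/\eta))$ bits to strings $\xi\in\{0,1\}^m$ such that, for a uniform seed,
$|\E\prod_{i\in I}(-1)^{\xi_i}|\le\eta$ for all nonempty $I\subseteq\{1,\dots,m\}$.
\end{fact}

Expanding $\prod_{i\in I}(1-(-1)^{\xi_i})/2$ shows that, for every $I$,
\begin{equation}\label{eq:and}
\big|\Pr[\xi_i=1\text{ for all }i\in I]-2^{-|I|}\big|\le\eta .
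\end{equation}

\begin{fact}[Separated clusters {\cite[Section 3]{GGHIR23}}]\label{fact:cluster}
Let $G[U]$ be an induced subgraph of an $n$-vertex network. The following can be computed
deterministically in \congest.

(a) For any integer $\ell\ge2$, in $\tO(\ell\log^2n)$ rounds: disjoint clusters of strong
diameter $O(\ell\log n)$, pairwise at distance at least $\ell$ in $G[U]$, that contain at
least $|U|/\gamma$ vertices in total, where $\gamma=O(\log\log n)$.

(b) In $\tO(\log^2n)$ rounds: disjoint, pairwise non-adjacent clusters of strong diameter
$O(\log n\log\log\log n)$ that contain at least $|U|/2$ vertices in total.
\end{fact}

Part (a) is the low-degree clustering theorem of \cite{GGHIR23} followed by their
subsampling theorem. Part (b) is their Theorem 3.1. Both are used only in the appendices.

\section{Spanners from Shifted Tokens}\label{sec:tokens}

In this section and the next, $G$ is a connected graph with $\nu\le n$ vertices and
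diameter at most $D$, where $D\ge1$ is known to the vertices.

\paragraph{Parameters.}
Write $\eps=2^{-b}$, so that $4\le b\le\log n$ and $b\eps\le1/4$. Let
\[
\rho=1-\eps,\qquad \tau=(n/\eps^2)^{1/k},\qquad
k_0=\lceil\eps^{-1}\ln(n/\eps^2)\rceil .
\]
We assume $k\le k_0$; larger $k$ is treated at the end of Section~\ref{sec:analysis}. The
other parameters are as follows.

\begin{center}
\begin{tabular}{cll}
Notation & Value & Meaning\\\hline
$s$ & least positive integer with $\rho^{-s}\ge\tau$ & units of shift per hop\\
$T$ & $ks$ & number of shifting steps\\
$\sigma$ & $\rho^{-(s+1)}$ & inverse probability of surviving $s+1$ steps\\
$Q$ & least power of two $\ge40\eps^{-3}\ln n$ & thinning factor\\
$L$ & $Q\lceil8\ln n\rceil$ & length of a list
\end{tabular}
\end{center}

Since $\rho^{-(s-1)}<\tau$ and $\ln(1/\rho)\ge\eps$, we have
\begin{equation}\label{eq:param}
\sigma\le\tau\rho^{-2},\qquad \rho^T\le\eps^2/n,\qquad
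T\le 2k_0=O(\eps^{-1}\log n).
\end{equation}
Note also that $T+1\le n^3$, that $L\ge bQ$, and that $\eps Q$ is an integer.

\paragraph{Tokens, keys and lists.}
Each vertex $u$ is the \emph{home} of $bQ$ tokens, named $(ID(u),1),\dots,(ID(u),bQ)$. Let
$P$ be the set of all tokens. We write $\dist(p,v)$ for the distance from the home of $p$
to $v$. The shifts are described by a sequence
\[
P=A_0\supseteq A_1\supseteq\dots\supseteq A_T .
\]
The shift of $p$ at time $i$, and its key at $v$, are
\[
r_i(p)=\max\{j\le i: p\in A_j\},\qquad \key_i(p,v)=r_i(p)-s\cdot\dist(p,v).
\]
Keys never decrease with time, and the keys of a token at adjacent vertices differ by at
most $s$.

At time $i$, vertex $v$ orders the tokens by decreasing key, breaking ties by name. Its
\emph{list} $\Lambda_i(v)$ consists of the first $L$ tokens with a nonnegative key, or of
all such tokens if there are fewer. A list with $L$ tokens is \emph{full}. We omit the
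subscript at time $i=T$.

\begin{lemma}\label{lem:lists}
Suppose that each home knows $r_i(p)$ for its own tokens. Then in $O(k+L)$ rounds, every
vertex $v$ can learn $\Lambda_i(w)$ and the keys at $w$ of its tokens, for all
$w\in\Gamma^+(v)$.
\end{lemma}
\begin{proof}
Write $T-r_i(p)=sa_p+f_p$ with $0\le f_p<s$. The home of $p$ simulates a pendant path of
$a_p+1$ edges that ends in a source named $(f_p,p)$. This source is at distance
$a_p+1+\dist(p,v)$ from $v$, and
\[
T-\key_i(p,v)=s\,(a_p+\dist(p,v))+f_p .
\]
So the order by (distance, name) is the order of the tokens at $v$, and the distance and
name determine the key. A token with a nonnegative key has its source within distance
$k+1$. Apply Fact~\ref{fact:detect} with $h=k+1$ and discard the tokens with negative
keys. Neighbors then exchange their lists in $O(L)$ rounds.
\end{proof}

For a threshold $t\in\{0,\dots,T\}$, the set of tokens \emph{seen} by $v$ is
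\[
R(v,t)=\{p:\ p\in\Lambda_i(w)\text{ and }\key_i(p,w)\ge t
\text{ for some }i\le T\text{ and }w\in\Gamma^+(v)\}.
\]
These sets shrink as $t$ grows. At time $0$, each list consists of exactly the $bQ$ tokens
at home, so
\begin{equation}\label{eq:degree}
|R(v,0)|\ge(\deg(v)+1)\,bQ .
\end{equation}

\paragraph{The core construction.}
A token is \emph{eligible} if it is not in $A_T$. Let $S$ be any set of eligible tokens,
which we call \emph{selected}. A vertex $v$ is \emph{clustered} if $\Lambda(v)$ contains a
selected token. In that case, $c(v)$ is the first selected token of $\Lambda(v)$, and
$h(v)=\key(c(v),v)$. The subgraph $H$ is defined by two rules, which adapt the rules of
\cite{EN19,FGV21} to truncated lists.
\begin{itemize}
\item An unclustered vertex adds all its edges to $H$.
\item A clustered vertex $v$ considers each token $p$ that equals $c(w)$ for some clustered
neighbor $w$ with $h(w)\ge h(v)$. It adds one edge for $p$, to a neighbor $w'$ with
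$c(w')=p$ and with $h(w')$ as large as possible.
\end{itemize}
Define
\[
\cost(v)=\begin{cases}|S\cap R(v,h(v))|&\text{if $v$ is clustered,}\\
\deg(v)+1&\text{otherwise.}\end{cases}
\]

\begin{lemma}\label{lem:core}
For any sequence $(A_i)$ and any set $S$ of eligible tokens, the following hold.

(a) If $c(v)=p$, then $\dist(p,v)\le k-1$. If moreover $v$ is not the home of $p$, then $v$
adds an edge to a neighbor $u$ with $c(u)=p$ and $h(u)=h(v)+s$. We call $u$ the
\emph{parent} of $v$.

(b) $H$ is a $(2k-1)$-spanner with at most $\sum_v\cost(v)$ edges.
\end{lemma}
\begin{proof}
(a) As $p$ is eligible and has a nonnegative key at $v$, we have
$s\cdot\dist(p,v)\le r_T(p)<ks$.

Let $u$ be the next vertex on a shortest path from $v$ to the home of $p$. On moving from
$u$ to $v$, the key of $p$ drops by exactly $s$, and every other key drops by at most $s$.
So every token that precedes $p$ at $u$ also precedes $p$ at $v$. Fewer than $L$ tokens
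precede $p$ at $v$, and none of them is selected. Hence $c(u)=p$ and $h(u)=h(v)+s$. No
neighbor of $v$ gives $p$ a larger key, so the edge that $v$ adds for $p$ leads to such a
vertex.

(b) A parent is one hop closer to the home. By (a), two vertices with the same token are
therefore at distance at most $2k-2$ in $H$. Consider an edge $(v,w)$. If an endpoint is
unclustered, the edge is in $H$. Otherwise, say $h(w)\ge h(v)$. Then $v$ has an edge in $H$
to some $w'$ with $c(w')=c(w)$, which gives a path of length at most $2k-1$ from $v$ to
$w$.

Each token for which a clustered vertex $v$ adds an edge is selected, lies in a neighbor's
list, and has key at least $h(v)$ there. So it belongs to $S\cap R(v,h(v))$. Thus every
vertex $v$ adds at most $\cost(v)$ edges.
\end{proof}

\section{$(2k-1)$-Spanners for Graphs of Small Diameter}

It remains to choose $(A_i)$ and $S$ so that the total cost is small. We prove the
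following.

\begin{theorem}\label{thm:lowdiam}
Let $G$ be connected, with $\nu\le n$ vertices and diameter at most $D$. For every $k\ge1$,
a $(2k-1)$-spanner of $G$ with at most $e^{10\eps}(n/\eps^2)^{1/k}\,\nu$ edges can be
computed deterministically in $O(\eps^{-3}D\log^2n+\eps^{-4}\log^3n)$ \congest\ rounds.
\end{theorem}

The algorithm begins by building a BFS tree of $G$ in $O(D)$ rounds.

\subsection{Key Tool (I): Fixing One Coin per Token}\label{sec:coins}

Let $X$ be the set of all possible token names. It is known to all vertices and has size
$n^{O(1)}$. A \emph{test} of \emph{weight} $a\ge0$ is a function of $z\in\{0,1\}^X$ of one
of the forms
\[
a\prod_{q\in B}(1-u_qz_q)\qquad\text{or}\qquad a\,z_p\prod_{q\in B}(1-u_qz_q),
\]
where $B\subseteq X$ may be empty, $p\notin B$, and $u_q\in[0,1]$. For an integer
$1\le\beta\le\log n$, let $\E_\beta$ denote expectation when the coins $z_q$ are
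independent and $\Pr[z_q=0]=2^{-\beta}$.

\begin{lemma}[Coin Fixing Lemma]\label{lem:coins}
Suppose that each vertex holds some tests, and let $F$ be the sum of all the tests. Let
$W\ge n$ be a known upper bound on their total weight. In $O(D\log^2W/\log n)$ rounds, the
vertices can agree on a vector $z\in\{0,1\}^X$ with $F(z)\le\E_\beta F+1/W$.
\end{lemma}
\begin{proof}
Apply Fact~\ref{fact:bias} with $m=\beta|X|$ and $\eta=1/(4W^2)$. The seed has
$d=O(\log W)$ bits. Give each name $q$ its own $\beta$ bits of $\xi$, and let $z_q=0$
exactly when all of them equal $1$.

The product
\[
\prod_{q\in B}(1-u_qz_q)=\prod_{q\in B}\big((1-u_q)+u_q(1-z_q)\big)
\]
is a convex combination of the functions $\prod_{q\in B'}(1-z_q)$ with $B'\subseteq B$.
Each of these is the indicator that a certain set of bits of $\xi$ all equal $1$. By
\eqref{eq:and}, the expectation of the product over a uniform seed is within $\eta$ of its
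expectation under $\E_\beta$. Writing $z_p=1-(1-z_p)$ expresses a test of the second form
as a difference of two tests of the first form, of the same weight. Hence the expectation
of $F$ over a uniform seed is at most $\E_\beta F+2\eta W=\E_\beta F+1/(2W)$.

We fix the seed one bit at a time. For both values of the next bit, each vertex computes
the conditional expectation of the sum of its own tests, and rounds it down to a multiple
of $1/(2dn\lceil W\rceil)$. These numbers are added up along the BFS tree. The root chooses
the value with the smaller sum and broadcasts it. This increases the conditional
expectation of $F$ by at most $1/(2dW)$, so the total increase is at most $1/(2W)$.

All partial sums have $O(\log W)$ bits, so each bit of the seed takes $O(D\log W/\log n)$
rounds. At the end every vertex knows the seed, and therefore $z$.
\end{proof}

\subsection{Key Tool (II): Shifts Without Cliffs}\label{sec:cliffs}

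Let $N(v,t)$ be the number of eligible tokens $p$ with $\key(p,v)>t$. Let
$\widehat\sigma=\sigma/\rho$.

\begin{lemma}[No-Cliff Lemma]\label{lem:cliff}
In $O(\eps^{-3}D\log^2n+\eps^{-4}\log^3n)$ rounds, one can compute a sequence $(A_i)$ such
that
\begin{description}
\item[(C1)] $|A_T|\le\eps Q$, and
\item[(C2)] $|R(v,t)|\le\widehat\sigma\,\big(N(v,t)+2\eps Q\big)$ for every vertex $v$ and
every $t\in\{0,\dots,T\}$.
\end{description}
At the end, each vertex $v$ knows its list with its keys, all the sets $R(v,t)$, and which
of the tokens in them are eligible.
\end{lemma}

We build the sequence in $T$ steps. In step $i\in\{0,\dots,T-1\}$ we choose a vector $z$
and set $A_{i+1}=\{p\in A_i:z_p=1\}$. As all vertices learn $z$, each of them can tell for
any token whether it is in $A_{i+1}$.

The \emph{entry time} of a token $p$ into $R(v,t)$ is the first time $i$ at which
$p\in\Lambda_i(w)$ and $\key_i(p,w)\ge t$ for some $w\in\Gamma^+(v)$. Whether $p$ enters at
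time $i$ depends only on $A_0,\dots,A_i$, and $v$ learns it from Lemma~\ref{lem:lists}.

\begin{lemma}\label{lem:entry}
Let $p$ enter $R(v,t)$ at time $j$. Then $p\in A_j$. If moreover $j+s+1\le T$ and
$p\in A_{j+s+1}$, then $\key(p,v)>t$.
\end{lemma}
\begin{proof}
Let $w\in\Gamma^+(v)$ be a vertex through which $p$ enters. Suppose that $p\notin A_j$.
Then $j\ge1$, and $p$ has the same key at $w$ at times $j-1$ and $j$. Since keys never
decrease, every token that precedes $p$ at $w$ at time $j-1$ also precedes it at time $j$.
So $p\in\Lambda_{j-1}(w)$, with key at least $t$. This contradicts the definition of $j$.

For the second claim,
\[
\key(p,v)\ge j+s+1-s\,(\dist(p,w)+1)=\key_j(p,w)+1>t.\qedhere
\]
\end{proof}

\paragraph{Batches and slots.}
Let $M=\lfloor\eps\sigma Q\rfloor$ and $\mu=M/\sigma$. Then $M\ge\eps Q$ and
$\eps Q/2\le\mu\le\eps Q$. For each threshold $t$, vertex $v$ keeps $\lfloor bQn/M\rfloor$
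\emph{batches} of $M$ \emph{slots} each. The slots are initially empty. A token that enters
$R(v,t)$ takes the first empty slot of these batches, if there is one; simultaneous entries
are handled in order of name. Since $|P|\le bQn$, exactly $\lfloor|R(v,t)|/M\rfloor$ of
these batches end up completely filled. Each pair $(v,t)$ has at most $bn/\eps\le n^3$
batches, so the network has at most $n^7$ batches in all.

At time $i$, after the entries of time $i$, every slot has a \emph{value} $y$. An empty
slot has value $1/\sigma$. A slot that holds a token $p$ with entry time $j$ has value
\[
y=\begin{cases}
\rho^{\,j+s+1-i}&\text{if $i<j+s+1$ and $p\in A_i$ (the slot is \emph{pending}),}\\
1&\text{if $i\ge j+s+1$ and $p\in A_{j+s+1}$,}\\
0&\text{otherwise.}
\end{cases}
\]
By Lemma~\ref{lem:entry}, a slot that has just been filled is pending, with value
$\rho^{s+1}=1/\sigma$. Thus \emph{filling a slot does not change its value}. It follows
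that step $i$ replaces the value $y$ of a pending slot holding $p$ by $z_p\,y/\rho$, and
leaves all other values as they are. This is so whichever tokens enter at time $i+1$.

\begin{proof}[Proof of Lemma~\ref{lem:cliff}]
Let $\kappa=\rho^{-\lfloor\rho\mu\rfloor}$. Then
$1\le\kappa\le e^{2\eps^2Q}=n^{O(1/\eps)}$. With the slot values of time $i$, define
\[
\Psi_i=\frac{\rho^{T-i}|A_i|}{\eps Q}
+\sum_{\text{batches}}\ \kappa\prod_{\text{slots of the batch}}(1-\eps y).
\]

\emph{The initial value.} By \eqref{eq:param}, the first term of $\Psi_0$ is at most
$b\eps\le1/4$. All slots have value $1/\sigma$ at time $0$. Since
$\rho\ln(1/\rho)\le\eps-\eps^2/2$, each batch contributes at most
\[
\exp\big(\rho\mu\ln(1/\rho)-\eps\mu\big)\le e^{-\eps^2\mu/2}\le e^{-\eps^3Q/4}\le n^{-10}.
\]
Hence $\Psi_0\le1/4+n^{-3}$.

\emph{One step.} Given $A_0,\dots,A_i$, view $\Psi_{i+1}$ as a function of $z$. Its first
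term is the sum of the tests $\rho^{T-i-1}z_p/(\eps Q)$ over $p\in A_i$, each held by the
home of $p$. Their total weight is at most $n^3$.

The term of a batch is a test of weight at most $\kappa$, known to the owner of the batch.
Indeed, the slots that are not pending give constant factors in $[0,1]$. The pending slots
hold distinct tokens $p$ and give factors $1-(\eps y/\rho)z_p$, with $\eps y/\rho\in[0,1]$.

We have $\E_b z_p=\rho$, so independence gives $\E_b\Psi_{i+1}=\Psi_i$. We choose $z$ by
Lemma~\ref{lem:coins}, with $\beta=b$ and $W=2n^7\kappa$. After $T\le n^3$ steps,
\[
\Psi_T\le\Psi_0+T/W<1 .
\]

\emph{The two properties.} Every term of $\Psi_T$ is smaller than $1$. For the first term
this gives (C1).

Fix $v$ and $t$, and take a completely filled batch of $(v,t)$. Let $g$ be the number of
its slots with a nonzero value at time $T$. Its term is at least $\kappa\rho^g$, so
$g>\lfloor\rho\mu\rfloor$, and thus $g\ge\rho\mu$. A token in such a slot is either in
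$A_T$, or is eligible and has value $1$. In the second case it is counted in $N(v,t)$, by
Lemma~\ref{lem:entry}. Different slots of $(v,t)$ hold different tokens. Therefore
\[
N(v,t)+\eps Q\ \ge\ \rho\mu\left\lfloor\frac{|R(v,t)|}{M}\right\rfloor
\ \ge\ \frac{|R(v,t)|-M}{\widehat\sigma}.
\]
As $M\le\widehat\sigma\eps Q$, this gives (C2).

\emph{Rounds.} Each application of Lemma~\ref{lem:coins} has $\log W=O(\eps^{-1}\log n)$,
and so takes $O(\eps^{-2}D\log n)$ rounds. Each application of Lemma~\ref{lem:lists} takes
$O(k+L)=O(\eps^{-3}\log^2n)$ rounds. There are at most $T+1=O(\eps^{-1}\log n)$
applications of each.
\end{proof}

\subsection{The Algorithm}\label{sec:alg}

With the shifts fixed, we turn to the choice of $S$. For $p\in R(v,0)$, let
\[
t(v,p)=\max\{t:p\in R(v,t)\},\qquad
B(v,p)=\{q\in\Lambda(v):\key(q,v)>t(v,p)\}.
\]
If $p\in\Lambda(v)$, then $t(v,p)\ge\key(p,v)$, because $v\in\Gamma^+(v)$. Hence
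$p\notin B(v,p)$ in all cases. For $x\in[0,1]^P$, define
\begin{equation}\label{eq:phi}
\Phi_v(x)=(\deg(v)+1)\prod_{q\in\Lambda(v)}(1-x_q)
\;+\sum_{p\in R(v,0)}x_p\prod_{q\in B(v,p)}(1-x_q),
\end{equation}
and let $\Phi=\sum_v\Phi_v$. The polynomial $\Phi_v$ is multilinear, and $v$ knows it. Let
$x^0$ be the vector that equals $1/Q$ on the eligible tokens and $0$ on the others.

\begin{mdframed}[backgroundcolor=gray!20]
\begin{center}\textbf{Algorithm $\TokenSpanner$}\end{center}
\textbf{(SI): Computing the shifts.} Compute $A_0,\dots,A_T$ by Lemma~\ref{lem:cliff}.

\smallskip\noindent
\textbf{(SII): Selecting the tokens.} Set $x\gets x^0$ and repeat $\log Q$ times:
\begin{itemize}
\item Apply Lemma~\ref{lem:coins} with $\beta=1$ to $F(z)=\Phi\big((2x_qz_q)_{q\in P}\big)$.
\item Set $x_q\gets2x_qz_q$ for every token $q$.
\end{itemize}
Let $S=\{q:x_q=1\}$.

\smallskip\noindent
\textbf{(SIII): Forming the spanner.} Each vertex tells its neighbors whether it is
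clustered and, if so, sends $c(v)$ and $h(v)$. It then adds edges by the two rules of
Section~\ref{sec:tokens}.
\end{mdframed}

After $j$ iterations of (SII), each $x_q$ is $0$ or $2^j/Q$. So $2x_q\le1$ at the start of
every iteration, and each term of \eqref{eq:phi} gives a test. The total weight is at most
$n(n+bQn)=n^{O(1)}$. We take $W=n^{O(1)}$ to be at least this large and at least
$\eps^{-1}\log Q$. At the end, $x$ is the indicator vector $\mathbf 1_S$, and $S$ consists
of eligible tokens.

\subsection{Analysis of $\TokenSpanner$}\label{sec:analysis}

\paragraph{Stretch Analysis.}
The output is a $(2k-1)$-spanner by Lemma~\ref{lem:core}(b).

\paragraph{Size Analysis.}
We first check that $\Phi_v$ bounds the cost of $v$, and then that it starts out small.

\begin{lemma}\label{lem:dominate}
For every vertex $v$, we have $\cost(v)\le\Phi_v(\mathbf 1_S)$.
\end{lemma}
\begin{proof}
All terms of \eqref{eq:phi} are nonnegative. If $v$ is unclustered, the first term equals
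$\deg(v)+1$. Otherwise, let $p\in S\cap R(v,h(v))$. Then $t(v,p)\ge h(v)$, so the tokens of
$B(v,p)$ have keys larger than $h(v)$. None of them is selected, and the term of $p$ equals
$1$.
\end{proof}

\begin{lemma}\label{lem:initial}
For every vertex $v$, we have $\Phi_v(x^0)\le(1+\eps)e^{2\eps}\widehat\sigma+\eps$.
\end{lemma}
\begin{proof}
If a set contains $g$ eligible tokens, the product of $1-x^0_q$ over the set is at most
$e^{-g/Q}$. By (C1), a full list contains at least $L-\eps Q$ eligible tokens. So its
product is at most $2n^{-8}$.

\emph{The sum in \eqref{eq:phi}.} Enumerate $R(v,0)$ as $p_1,p_2,\dots$ in non-increasing
order of $t_j=t(v,p_j)$. The set $R(v,t_j)$ contains $p_1,\dots,p_j$, so (C2) gives
\[
N(v,t_j)\ge j/\widehat\sigma-2\eps Q .
\]
The set $B(v,p_j)$ either is a full list or contains all the tokens with key larger than
$t_j$ at $v$. Its product is therefore at most
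$e^{2\eps}e^{-j/(\widehat\sigma Q)}+2n^{-8}$. Hence the sum is at most
\[
\frac{e^{2\eps}}{Q}\sum_{j\ge1}e^{-j/(\widehat\sigma Q)}+\frac{|P|}{Q}\cdot2n^{-8}
\ \le\ e^{2\eps}\widehat\sigma+2bn^{-7}.
\]

\emph{The first term of \eqref{eq:phi}.} If $\Lambda(v)$ is full, this term is at most
$2n^{-7}$. Otherwise $\Lambda(v)$ contains every token with a nonnegative key at $v$. Put
$a=(\deg(v)+1)/\widehat\sigma$. The list contains the $bQ$ tokens whose home is $v$, and at
least $(b-\eps)Q$ of them are eligible. By (C2) and \eqref{eq:degree}, it also contains at
least $N(v,0)\ge(ab-2\eps)Q$ eligible tokens. So the term is at most
\[
\widehat\sigma\,e^{2\eps}\,a\,e^{-b\max\{1,a\}}
\ \le\ \widehat\sigma\,e^{2\eps}e^{-b}\ \le\ \eps\,e^{2\eps}\widehat\sigma ,
\]
where we used that $ae^{-ba}$ is decreasing for $a\ge1$.

The lemma follows, since $2(b+1)n^{-7}\le1/n\le\eps$.
\end{proof}

By multilinearity, $\E_1F=\Phi(x)$ in every iteration of (SII). So (SII) increases $\Phi$
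by at most $(\log Q)/W\le\eps$ in total. By \eqref{eq:param}, we have
$1\le\widehat\sigma\le\tau\rho^{-3}\le e^{4\eps}\tau$. Together with
Lemmas~\ref{lem:core}, \ref{lem:dominate} and~\ref{lem:initial}, this gives
\begin{equation}\label{eq:size}
|E(H)|\le\sum_v\cost(v)\le\Phi(\mathbf 1_S)
\le\big((1+\eps)e^{2\eps}\widehat\sigma+2\eps\big)\nu
\le e^{5\eps}\widehat\sigma\,\nu\le e^{9\eps}\tau\,\nu .
\end{equation}

\paragraph{Round Complexity.}
Step (SI) takes $O(\eps^{-3}D\log^2n+\eps^{-4}\log^3n)$ rounds. Step (SII) has
$\log Q=O(\log n)$ iterations of $O(D\log n)$ rounds each. Step (SIII) takes $O(1)$ rounds.
The heaviest local task is to enumerate the $n^{O(1/\eps)}$ seeds in
Lemma~\ref{lem:coins}, which takes polynomial time for constant $\eps$.

This proves Theorem~\ref{thm:lowdiam} for $k\le k_0$. For $k>k_0$, run the algorithm with
$k_0$ in place of $k$. The stretch only improves, and $\tau\le e^\eps$, so \eqref{eq:size}
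gives at most $e^{10\eps}\nu$ edges. This completes the proof of
Theorem~\ref{thm:lowdiam}.\qed

\paragraph{Extension for general graphs.}
Appendix~\ref{app:general} proves the following lemma.

\begin{lemma}\label{lem:pieces}
In $\tO(\eps^{-2}\log^3n)$ deterministic \congest\ rounds, the edges of an $n$-vertex graph
can be partitioned into connected subgraphs, called \emph{pieces}, of diameter
$\tO(\eps^{-1}\log n)$. The numbers of vertices of the pieces add up to at most
$(1+\eps)n$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:lowdiam} to all the pieces. They share no edges, so they can be
processed in parallel, in $\tO(\eps^{-4}\log^3n)$ rounds. Every edge has stretch at most
$2k-1$ in the spanner of its own piece. The union of the spanners has at most
$e^{10\eps}(n/\eps^2)^{1/k}(1+\eps)n\le e^{11\eps}\eps^{-2/k}n^{1+1/k}$ edges.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sparse}]
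For (a), take $1/\eps=\Theta(\min\{k,\log\log n\})$. Then $e^{11\eps}\eps^{-2/k}=1+o(1)$.

For (b), take a power of two $\eps\in[1/(64\lambda),1/(32\lambda)]$, and let
$k=k_0=O(\lambda\log n)$. The size is at most
$e^{12\eps}n\le(1+24\eps)n\le n+n/\lambda$.
\end{proof}

\appendix

\section{Missing Details for General Graphs}\label{app:general}

We prove Lemma~\ref{lem:pieces} by ball growing \cite{Awe85} around separated clusters.
Separated clusters are used in similar ways in \cite{BEG22,GGHIR23}.

\paragraph{Description of the algorithm.}
Let $\gamma$ be as in Fact~\ref{fact:cluster}(a), and let
$J=\lceil\log_{1+\eps}(2\gamma)\rceil=O(\eps^{-1}\log\gamma)$. Start with $U=V$, and repeat
the following iteration.
\begin{enumerate}
\item Apply Fact~\ref{fact:cluster}(a) to $G[U]$ with $\ell=2J+1$. For a cluster $C$, let
$C^j$ be the set of vertices within distance $j$ of $C$ in $G[U]$. The sets $C^J$ of
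different clusters are disjoint.
\item Call $C$ \emph{successful} if $|C^{j+1}|\le(1+\eps)|C^j|$ for some $0\le j<J$. For
the least such $j$, create a piece. Its vertex set is $C^{j+1}$, and its edges are the
edges of $G[U]$ with an endpoint in $C^j$. Remove $C^j$ from $U$.
\end{enumerate}

\paragraph{Progress.}
An unsuccessful cluster has $|C^J|\ge2\gamma|C|$. The sets $C^J$ are disjoint, so the
unsuccessful clusters contain at most $|U|/(2\gamma)$ vertices in total. Each iteration
thus removes at least $|U|/(2\gamma)$ vertices, and $U$ is empty after $O(\gamma\log n)$
iterations.

\paragraph{The pieces.}
Consider an edge and the first iteration that removes one of its endpoints, say as a member
of $C^j$. Both endpoints lie in $C^{j+1}$, so the edge joins the piece of $C$, and no other
piece of this iteration. It belongs to no earlier or later piece. Hence the pieces
partition the edges.

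The piece of $C$ contains $G[C]$ and a path of length at most $J$ from each of its vertices
to $C$. So it is connected, and its diameter is $O(J\log n)=\tO(\eps^{-1}\log n)$. It has
at most $1+\eps$ times as many vertices as are removed when it is created. Every vertex is
removed once, so the sizes of the pieces add up to at most $(1+\eps)n$.

\paragraph{Round Complexity.}
In one iteration, the clustering takes $\tO(J\log^2n)$ rounds. Building a BFS tree in each
$C^J$ and counting $|C^0|,\dots,|C^J|$ on it takes $O(J^2\log n)$ rounds. The total over
all iterations is $\tO(\eps^{-2}\log^3n)$.\qed

\section{Network Decomposition: Proof of Theorem~\ref{thm:nd}}\label{app:nd}

\begin{lemma}\label{lem:half}
Let $G$ be connected, with $\nu\le n$ vertices and diameter at most $D$. In
$O(D\log^2n+\log^3n)$ deterministic \congest\ rounds, one can find at least $\nu/2$
vertices that induce a subgraph whose connected components have diameter $O(\log n)$.
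\end{lemma}
\begin{proof}
Assume $\nu\ge2$. Run steps (SI) and (SII) with $\eps=1/32$ and $k=k_0=O(\log n)$, with one
change. Each vertex with a full list splits the list into two halves. For each half $Y$, it
adds the term $2n\prod_{q\in Y}(1-x_q)$ to $\Phi_v$. These terms also give tests, and $W$
stays polynomial.

A half contains at least $L/2-\eps Q$ eligible tokens, so its term is at most $4n^{-3}$ at
$x^0$. The calculation in \eqref{eq:size}, with $\tau\le e^\eps$, now gives
\[
\Phi(\mathbf 1_S)\le\big(e^{10\eps}+8n^{-3}\big)\nu<3\nu/2 .
\]
At $\mathbf 1_S$, each new term is either $0$ or $2n$, so it is $0$. Hence \emph{every full
list contains at least two selected tokens}.

Call $v$ \emph{quiet} if it is clustered and $S\cap R(v,h(v))=\{c(v)\}$. A clustered vertex
always has $c(v)\in R(v,h(v))$. So quiet vertices have cost $1$, and all other vertices
have cost at least $2$. The total cost is below $3\nu/2$, and thus at least $\nu/2$
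vertices are quiet. We output the quiet vertices.

Two adjacent quiet vertices $v,w$ have the same token. Indeed, if $h(w)\ge h(v)$, then
$c(w)\in S\cap R(v,h(v))=\{c(v)\}$.

Next, we claim that the parent $u$ of a quiet vertex $v$ is quiet. Otherwise, there is a
token $p\in S\cap R(u,h(u))$ different from $c(u)=c(v)$. Its final key is at least $h(u)$
at some vertex of $\Gamma^+(u)$. So $\key(p,u)\ge h(u)-s=h(v)\ge0$. There are two cases.

\textbf{Case 1:} $p\in\Lambda(u)$. Then $p\in R(v,h(v))$, so $v$ is not quiet.

\textbf{Case 2:} $p\notin\Lambda(u)$. Then $\Lambda(u)$ is full, and all its keys are at
least $\key(p,u)\ge h(v)$. So $\Lambda(u)\subseteq R(v,h(v))$. This list contains two
selected tokens, and again $v$ is not quiet.

Both cases are contradictions, which proves the claim. Consequently, all the vertices of a
connected component of quiet vertices have the same token. The component contains the path
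of parents from each of its vertices to the home of that token. By
Lemma~\ref{lem:core}(a), its diameter is at most $2k-2=O(\log n)$.
\end{proof}

To prove Theorem~\ref{thm:nd}, let $U$ be the set of uncolored vertices. Apply
Fact~\ref{fact:cluster}(b) to $G[U]$, and apply Lemma~\ref{lem:half} inside all the
clusters in parallel. Give the resulting vertices a new color. The clusters are
non-adjacent, so each component of the new color lies within one cluster and has diameter
$O(\log n)$. This takes $\tO(\log^3n)$ rounds and colors at least $|U|/4$ vertices. After
$O(\log n)$ repetitions, all vertices are colored.\qed

\end{document}
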